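\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{tgpagella,fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Sharper Query Bounds for Disjoint Boxes and Decision Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many label queries are needed to recover a partition of $n$ given
points in $\R^d$ into $k$ disjoint boxes. Black, Mazumdar, Saha and So (2026)
proved a tight bound of $\Theta(kd\log(n/kd))$ for $k\ge 2^{\Omega(d)}$, and asked
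at what point disjointness starts to help. We locate the transition at
$k=d^{1\pm o(1)}$. Their bound is already tight for $k\ge d^{1+o(1)}$. For
$d\ge k^{1+o(1)}$ the complexity is $\Theta(k^2\log n)$ once
$\log n\ge d\log d$. We also give a deterministic $O(k^3(d+\log n))$-query
learner, which settles the case of constant $k$ at $\Theta(d+\log n)$. For every
$k,d$ and all large $n$, the complexity is $\Theta(\rho\log n)$, where $\rho$ is
the worst-case number of axis-parallel hyperplanes needed to separate $k$
disjoint boxes. Finally, for the leaves of a decision tree, we improve their
$2^{O(k)}(d+\log n)$ bound to $O(k\log n+k^2d\log(kd))$, whose first term is
optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns exact learning from a fixed pool. A learner sees a set
$X\subset\R^d$ of $n$ points, may ask for the value of an unknown labeling
$f:X\to[k]$ at any point of $X$, and must output all of $f$. Write
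$X_y=f^{-1}(y)$; a class may be empty. Black, Mazumdar, Saha and So
\cite{BMSS26} considered three nested families of labelings.
\begin{itemize}
\item \textbf{General box partitions:} $X_y=X\cap B_y$ for closed axis-parallel
boxes $B_1,\dots,B_k$.
\item \textbf{Disjoint box partitions:} in addition, the boxes are pairwise
disjoint in $\R^d$.
\item \textbf{Decision trees:} the classes are the $k$ leaves of a binary tree
whose internal nodes test conditions of the form $x_i\le\tau$.
\end{itemize}
They showed that the first family has query complexity
$\Theta(kd\log(1+n/kd))$, attained by the algorithm CAL \cite{CAL94}. They left
two questions open: the complexity of disjoint boxes when $k$ is
subexponential in $d$, and the dependence on $k$ for decision trees. We answer
the first for all $n$ when $k\ge d^{1+o(1)}$ or $k=O(1)$, and we answer both up
to constant factors when the pool is large.

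\subsection{Main Results}

Let $Q(n,k,d)$ be the worst-case expected query complexity of disjoint box
partitions. Throughout, $n\ge3$ and $k,d\ge2$, logarithms are binary, and $C$ is
a sufficiently large absolute constant. Our algorithms never err. Our lower
bounds hold for randomized algorithms that succeed with probability $2/3$. We
count only queries and make no claims about running time.

The first result shows that disjointness is of no use as soon as $k$ is slightly
larger than $d$. This was known for $k\ge2^{\Omega(d)}$
\cite[Theorem 1.2]{BMSS26}.

\begin{theorem}[Disjoint Boxes, Large $k$]\label{thm:large}
If $d\ge4$ and $k\ge d\cdot2^{C\sqrt{\log d\log\log d}}$, then for every $n$,
\[Q(n,k,d)=\Theta\left(kd\log\left(1+\frac n{kd}\right)\right).\]
\end{theorem}

For small $k$, the best previous bound was $O(k^3d\log n/\log(kd))$
\cite[Theorem 1.2]{BMSS26}, which saves a logarithmic factor over general boxes.
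In fact $d$ and $\log n$ need not be multiplied at all.

\begin{theorem}[Disjoint Boxes, Small $k$]\label{thm:small}
Disjoint $k$-box partitions satisfy the following.
\begin{enumerate}
\item[(a)] A deterministic algorithm learns them with $O(k^3(d+\log n))$ queries.
\item[(b)] A randomized algorithm learns them with
$O\big(k^2\log n+k^2(d+k\log k)\log d\big)$ expected queries.
\item[(c)] If $k\ge4$ and $d\ge k^{1+C/\log\log k}$, then
$Q(n,k,d)=\Omega(k^2\log(1+n/k^2))$.
\end{enumerate}
\end{theorem}

Decision lists already require $\Omega(k(d+\log(n/k)))$ queries when
$n\ge d(k-1)$ \cite[Theorem 1.3]{BMSS26}. So for constant $k$ and such $n$,
part (a) gives $Q=\Theta(d+\log n)$. In the range of part (c), parts (b) and (c)
give $Q=\Theta(k^2\log n)$ whenever $\log n\ge d\log d$.

Both regimes are governed by one geometric parameter. A hyperplane
\emph{separates} two boxes if they lie in its two opposite open halfspaces. It
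is allowed to pass through other boxes.

\begin{definition}[Separation number]
Let $\rho(k,d)$ be the least $r$ such that, for any $k$ pairwise disjoint closed
boxes in $\R^d$, there are $r$ axis-parallel hyperplanes that together separate
every pair.
\end{definition}

\begin{theorem}[Disjoint Boxes, All $k$]\label{thm:all}
With $\rho=\rho(k,d)$,
\[\Omega\big(\rho\log(1+n/\rho)\big)\le Q(n,k,d)\le
O\big(\rho\log n+k^3d\log(kd)\big).\]
Hence $Q=\Theta(\rho\log n)$ whenever $\log n\ge k^2d\log(kd)$. Moreover, as
$k\to\infty$,
\[k^{1-o(1)}\min\{k,d\}\le\rho(k,d)\le k\min\{k,d\},
\qquad\text{and}\qquad \rho(k,d)=o(k^2)\ \text{ if } d=O(k).\]
\end{theorem}

The last statement shows that the natural guess $\Theta(k\min\{k,d\}\log n)$ is
false when $d=\Theta(k)$. Thus the hypotheses of Theorems~\ref{thm:large}
and~\ref{thm:small}(c) cannot be relaxed to $k\ge Cd$ and $d\ge Ck$.

Our final result concerns decision trees, for which the best additive bound was
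$2^{O(k)}(d+\log n)$ \cite[Theorem 1.3]{BMSS26}.

\begin{theorem}[Decision Trees]\label{thm:tree}
Labelings induced by $k$-leaf decision trees can be learned deterministically
with $O(k^3(d+\log n))$ queries, and by a randomized algorithm with
\[O\big(k\log n+k^2d\log(kd)\big)\ \text{ expected queries.}\]
In particular, the query complexity is $\Theta(k\log n)$ whenever
$\log n\ge kd\log(kd)$.
\end{theorem}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Partition class}&\textbf{Regime}&\textbf{Bound}&\textbf{Result}\\
\midrule
Disjoint boxes&$k\ge d^{1+o(1)}$&$\Theta(kd\log(1+n/kd))$&Theorem~\ref{thm:large}\\
&all&$O(k^3(d+\log n))$&Theorem~\ref{thm:small}\\
&$k=O(1)$, $n\ge kd$&$\Theta(d+\log n)$&Theorem~\ref{thm:small}\\
&$d\ge k^{1+o(1)}$, $\log n\ge d\log d$&$\Theta(k^2\log n)$&Theorem~\ref{thm:small}\\
&$\log n\ge k^2d\log(kd)$&$\Theta(\rho(k,d)\log n)$&Theorem~\ref{thm:all}\\
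\midrule
Decision trees&all&$O(k\log n+k^2d\log(kd))$&Theorem~\ref{thm:tree}\\
&$\log n\ge kd\log(kd)$&$\Theta(k\log n)$&Theorem~\ref{thm:tree}\\
\bottomrule
\end{tabular}
\caption{The bounds proved in this paper.}
\end{table}

\subsection{Technical Overview}

\paragraph{Lower bounds for disjoint boxes.}
In a smallest separating family, each hyperplane is the only one to separate
some pair of boxes. We show that the hyperplanes can then be perturbed
independently, so that each hides its own binary search. It remains to find
boxes that need many hyperplanes. We take the boxes to be the vertices of a
bipartite graph and spend one coordinate on each matching of an edge
decomposition. This works if the matchings satisfy a one-sided version of being
induced, which brings in constructions of Ruzsa--Szemer\'edi type. The
non-adjacent boxes must also be made disjoint, and doing so naively costs about
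$k$ further coordinates. Taking a product of two copies of the construction
reduces this cost to about $\sqrt k$.

\paragraph{Upper bounds for disjoint boxes.}
For each pair of labels we track the directions that could still separate
them. To test a guess for a class, we query its extreme points. Suppose that the
guess passes the test in $t$ of these directions and is later found to contain a
point of the other label. Then all $t$ directions are ruled out. So the work
spent on a wrong guess is paid for by progress that does not depend on $n$.
Testing directions in a balanced order gives the deterministic bound. The
randomized algorithm guesses a label only when most surviving directions support
it. Such guesses are cheap to produce by sampling, and each error halves the
surviving directions of a pair.

\paragraph{Decision trees.}
Here the vote is taken over all trees, with their thresholds omitted. There are
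only $2^{O(k\log(kd))}$ of these, and each has only $k-1$ thresholds. As a
result, $O(k)$ random queries produce guesses for half of the pool. We pay for
the $2kd$-query test only once every $\Theta(d)$ halvings, and each failed test
eliminates half of the trees.

\subsection{Open Questions}

Our bounds are not tight in every range of parameters.
\begin{itemize}
\item \emph{The additive term.} For trees, and for disjoint boxes with
$d\ge k^{1+o(1)}$, the term independent of $n$ is $O(k^2d\log(kd))$, while the
known lower bound is $\Omega(kd)$. We do not know whether it can be made nearly
linear in $k$. For decision lists with $\log n\le d$, the bound
$O(k^2(d+\log n))$ of \cite{BMSS26} remains better than ours by a logarithmic
factor.
\item \emph{The separation number near $k=d$.} When $d=k^{1\pm o(1)}$ we
determine $\rho(k,d)$ only up to a factor $k^{o(1)}$. The gap resembles the one
in the Ruzsa--Szemer\'edi problem.
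\end{itemize}

\subsection{Related Work}

The closest work is \cite{BMSS26}. From it we take the plan of embedding many
threshold problems, and the test of a class by its $2d$ extreme points. Black,
Larsen, Mazumdar, Saha and So \cite{BLMSS26} proved the bound
$\Theta(d+\log n)$ for decision stumps. The idea that queries should either
shrink the pool or eliminate directions comes from their algorithm, although we
do not use it as a subroutine.

Our deterministic learner uses the Halving algorithm \cite{Lit88}. Finding
counterexamples to its hypotheses with label queries goes back to Moshkov and
Heged\H{u}s; see \cite{Heg95}. The sampling step of our randomized learners is a
weighted form of the exchangeability argument behind Clarkson's algorithm
\cite{Cla95}, inference dimension \cite{KLMZ17}, and the analysis of CAL in
\cite{BMSS26}.

The matchings we use are the uniquely restricted matchings of Golumbic, Hirst
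and Lewenstein \cite{GHL01}. Yoshida \cite{Yos26} constructed graphs with
polynomially many such matchings of linear size, for lower bounds in
monotonicity testing. The graph in Section~\ref{sec:large} rests on the same
convexity idea, in the form of Behrend's sphere \cite{Beh46}. The graph in
Section~\ref{sec:dense} is a bipartite version of that of Alon, Moitra and
Sudakov \cite{AMS12}. Appendix~\ref{sec:window} adapts the regularity argument
of Ruzsa and Szemer\'edi \cite{RS78}. What we add is the translation between
these graphs, boxes and queries, and the product step that makes the boxes
disjoint.

\paragraph{Notation.}
A \emph{direction} is one of the $2d$ functions $\sigma(x)=\pm x_i$. At any
moment of an algorithm and for $S\subseteq[k]$, let
\[u_S(\sigma)=\max\{\sigma(x): x\text{ has been queried and }f(x)\in S\},\]
with $\max\emptyset=-\infty$, and write $u_y$ for $u_{\{y\}}$. For $y\ne y'$, let
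$A(y,y')$ be the set of directions $\sigma$ such that $\sigma(x)<\sigma(x')$ for
all queried $x\in X_y$ and $x'\in X_{y'}$. Two disjoint boxes are separated in
some direction, so we have the following.

\begin{observation}\label{obs}
For a disjoint box partition, $A(y,y')$ only shrinks, is never empty, and equals
$-A(y',y)$. If $f(x)=y'$ and $\sigma(x)\le u_y(\sigma)$, then
$\sigma\notin A(y,y')$ once $x$ has been queried.
\end{observation}

\section{Disjoint Box Partitions}

We prove the lower bounds in Sections~\ref{sec:large} and~\ref{sec:dense}, and
the upper bounds of Theorem~\ref{thm:small} in Sections~\ref{sec:det}
and~\ref{sec:rand}.

We begin with some elementary facts about $\rho$. It is nondecreasing in both
arguments. One hyperplane per pair suffices. So does one hyperplane just above
each upper endpoint, except the largest, in each coordinate. On the other hand,
$k$ points on a diagonal need $k-1$ hyperplanes. Hence
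\begin{equation}\label{eq:easy}
k-1\le\rho(k,d)\le\min\left\{\tbinom k2,\ d(k-1)\right\}.
\end{equation}
Placing two families of boxes far apart in every coordinate gives
$\rho(k+k',d)\ge\rho(k,d)+\rho(k',d)$.

\subsection{Matching Lower Bound in the Large-\texorpdfstring{$k$}{k} Regime}
\label{sec:large}

\begin{lemma}[From hyperplanes to queries]\label{lem:lb}
With $\rho=\rho(k,d)$, we have $Q(n,k,d)=\Omega(\rho\log(1+n/\rho))$.
\end{lemma}

\begin{proof}
Fix boxes $B_1,\dots,B_k$ that need $\rho$ hyperplanes, and a separating family
$\mathcal H$ of size $\rho$. By minimality, each $H\in\mathcal H$ has a
\emph{private pair} of labels, whose boxes are separated by $H$ and by no other
member of $\mathcal H$. The \emph{constraints} of $y$ are the open halfspaces
that contain $B_y$ and are bounded by a member of $\mathcal H$. The
\emph{cell} of $y$ is their intersection.

Fix $H=\{x_i=\tau\}$ with private pair $y,y'$, where $B_y$ is below $H$. Let
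$D_H$ be the intersection of those constraints of $y$ and $y'$ that are not
bounded by $H$. We claim that $D_H$ meets $H$. Each of the sets involved
restricts a single coordinate to an interval, so it suffices to check that they
meet pairwise.
\begin{itemize}
\item Two constraints of the same label both contain its box.
\item If a constraint of $y$ missed a constraint of $y'$, then its boundary
would be a second hyperplane separating $B_y$ from $B_{y'}$.
\item A constraint of $y$ that misses $H$ has the form $\{x_i<\beta\}$ with
$\beta<\tau$. Its boundary would again separate the pair. The case of $y'$ is
symmetric.
\end{itemize}
Choose $p_H\in D_H\cap H$, and choose $\eps>0$ so that, for every $H$, the closed
$\ell_\infty$-ball of radius $2\eps$ around $p_H$ lies in $D_H$. Let $I_H$ be
the open segment of length $2\eps$ that is centered at $p_H$ and perpendicular
to $H$.

Now shift the hyperplanes independently, each by less than $\eps$, and move the
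constraints with them. The cells stay pairwise disjoint, since any two lie on
opposite sides of some hyperplane. The part of $I_H$ below the shifted $H$ lies
in the cell of $y$, and the part above lies in the cell of $y'$, regardless of
the other shifts. In particular the segments are disjoint, because the cell of a
point of $I_H$ varies with the shift of $H$ and with no other.

Form $X$ by distributing $n$ points among the segments as evenly as possible,
say $m_H$ on $I_H$. Shifts that avoid $X$ yield $2^b=\prod_H(m_H+1)$ distinct
labelings. Each is a disjoint box partition: use the bounding box of every
nonempty class and a remote point for every empty one. If $n\le\rho$ then $b=n$,
and otherwise $m_H+1\ge\sqrt{1+n/\rho}$. In both cases
$b\ge\frac12\rho\log(1+n/\rho)$. Also $b\ge\log(n+1)\ge2$.

On this family, every query has only two possible answers. Suppose an algorithm
succeeds with probability $2/3$ and makes at most $q$ expected queries on every
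input. By Markov's inequality, it is correct within $3q$ queries with
probability at least $1/3$. For some fixed choice of its coins, this happens on
a third of the family. Hence $2^{3q}\ge2^b/3$, and $q=\Omega(b)$.
\end{proof}

Let $G=(V_1,V_2,E)$ be a bipartite graph. A matching in $G$ is
\emph{triangular} if it can be listed as $(v_1,w_1),\dots,(v_s,w_s)$ with
$(v_i,w_j)\notin E$ for all $i<j$. An \emph{empty rectangle} is a set
$R_1\times R_2\subseteq V_1\times V_2$ that contains no edge.

\begin{lemma}[From matchings to boxes]\label{lem:graph}
Suppose that $G$ has $k$ vertices, its edges are partitioned into $t$ triangular
matchings, and $(V_1\times V_2)\setminus E$ is covered by $b$ empty rectangles.
Then $\rho(k,t+b+2)\ge|E|$.
\end{lemma}

\begin{proof}
We give every vertex a box by listing its interval in each coordinate.
\begin{itemize}
\item For each matching, use one coordinate in which $v_i$ gets $[0,2i]$, $w_j$
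gets $[2j+1,2s+1]$, and all other vertices get $[0,2s+1]$.
\item For each rectangle, use one coordinate in which $R_1$ gets $\{0\}$, $R_2$
gets $\{1\}$, and all other vertices get $[0,1]$.
\item Use one coordinate in which the vertices of $V_1$ get distinct points of
$[0,1]$ and those of $V_2$ get $[0,1]$. Use one more with the roles exchanged.
\end{itemize}
All the boxes are pairwise disjoint. In the coordinate of a matching, the only
pairs in $V_1\times V_2$ with disjoint intervals are $(v_i,w_j)$ for $i\le j$,
and such a pair is an edge only when $i=j$. The other coordinates separate no
edge. So the edge $(v_i,w_i)$ can be separated only in the coordinate of its own
matching, at a position in $(2i,2i+1)$. Therefore no hyperplane separates two
edges.
\end{proof}

Both of our graphs have integer vectors as vertices, and both use the following
inequality:
\begin{equation}\label{eq:convex}
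\langle a,v\rangle\le\langle a,v'\rangle
\quad\Longrightarrow\quad
\|(v'+a)-v\|^2\ge\|a\|^2+\|v'-v\|^2 .
\end{equation}

\begin{proposition}\label{prop:sparse}
If $d\ge4$ and $k\ge d\cdot2^{C\sqrt{\log d\log\log d}}$, then
$\rho(k,d)=\Omega(kd)$.
\end{proposition}

\begin{proof}
By \eqref{eq:easy} we may assume that $d$ is large. Put
$L=\sqrt{\log d\log\log d}$ and
\[q=\left\lfloor\sqrt{d/2}\right\rfloor,\qquad
m=2+\left\lceil\sqrt{\log d/\log\log d}\right\rceil,\qquad
s=\left\lceil(mq)^{1/(m-2)}\right\rceil .\]
The squared norm takes at most $ms^2$ values on $\{0,\dots,s-1\}^m$, and
$s^m/(ms^2)\ge q$. So this grid contains a set $\Sigma$ of $q$ vectors of equal
norm. Let $V_0=[4ms]^m$. Since $s^{m-2}\le2^mmq$, and both $m\log m$ and
$\log s$ are $O(L)$,
\[|V_0|\le(8m)^m\cdot mq\cdot s^2=q\cdot2^{O(L)} .\]

\paragraph{The graph.}
Let $V_1$ and $V_2$ be copies of $V_0\times V_0\subset\mathbb Z^{2m}$. Join
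$v\in V_1$ to $w\in V_2$ when $w-v\in\Sigma\times\Sigma$. The graph has
$k_0=2|V_0|^2\le d\cdot2^{O(L)}$ vertices.

\paragraph{The matchings.}
For $a\in\Sigma\times\Sigma$, list the edges $(v,v+a)$ in nondecreasing order of
$\langle a,v\rangle$. If $v$ precedes $v'$, then \eqref{eq:convex} shows that
$(v'+a)-v$ is strictly longer than $a$. All vectors of $\Sigma\times\Sigma$ have
the same norm, so $(v,v'+a)$ is not an edge. We thus have $t=q^2\le d/2$
triangular matchings. Each has at least
$(1-\frac1{4m})^{2m}|V_1|\ge k_0/4$ edges, so $|E|\ge q^2k_0/4\ge k_0d/16$.

\paragraph{The rectangles.}
Write $v=(v^1,v^2)$ and $w=(w^1,w^2)$. The pair $(v,w)$ is a non-edge exactly
when $w^j-v^j\notin\Sigma$ for some $j\in\{1,2\}$. So the non-edges are covered
by the empty rectangles
\[\{v:v^j=z\}\times\{w:w^j-z\notin\Sigma\},\qquad j\in\{1,2\},\ z\in V_0 .\]
There are $b=2|V_0|\le d^{1/2+o(1)}$ of them, so $t+b+2\le d$ for large $d$.

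\medskip
Lemma~\ref{lem:graph} gives $\rho(k_0,d)\ge k_0d/16$. For $k\ge k_0$,
superadditivity then gives
$\rho(k,d)\ge\lfloor k/k_0\rfloor\,k_0d/16\ge kd/32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The function $r\mapsto r\log(1+n/r)$ is increasing, so the lower bound follows
from Lemma~\ref{lem:lb} and Proposition~\ref{prop:sparse}. The upper bound is
\cite[Theorem 2.1]{BMSS26}, which learns any box partition with
$O(kd\log(1+n/kd))$ expected queries.
\end{proof}

\subsection{Lower Bound in the Small-\texorpdfstring{$k$}{k} Regime}
\label{sec:dense}

Theorem~\ref{thm:small}(c) follows in the same way from Lemma~\ref{lem:lb} and
the next proposition.

\begin{proposition}
If $k\ge4$ and $d\ge k^{1+C/\log\log k}$, then $\rho(k,d)=\Omega(k^2)$.
\end{proposition}

\begin{proof}
We may assume that $k$ is large. Let $m$ be the least integer such that
$N^m\ge k$, where $N=\lfloor m^{1/4}\rfloor$. Then $m=O(\log k/\log\log k)$.
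Since $N\le2\lfloor(m-1)^{1/4}\rfloor$, minimality gives
$N^m\le2^mmk\le4^mk$.

Let $V_1$ and $V_2$ be copies of $[N]^m$. For independent uniform $v$ and $w$,
the variable $\|w-v\|^2$ has variance at most $mN^4\le m^2$. Let $\mu$ be its
mean, and join $v$ to $w$ when $\big|\|w-v\|^2-\mu\big|\le2m$. By Chebyshev's
inequality, at least three quarters of the pairs are edges.

The number of $z\in\mathbb Z^m$ with $\|z\|^2\le4m$ is at most
$2^{4m}(\sum_{j\in\mathbb Z}2^{-j^2})^m\le48^m$. So we can greedily color $V_1$
with $48^m$ colors such that distinct points of one color have squared distance
more than $4m$. For each color and each difference $a$, list the edges $(v,v+a)$
with $v$ of that color in nondecreasing order of $\langle a,v\rangle$. If $v$
precedes $v'$, then \eqref{eq:convex} gives
$\|(v'+a)-v\|^2>(\mu-2m)+4m$, so $(v,v'+a)$ is not an edge. This partitions the
edges into $t\le(2N)^m48^m\le k\cdot2^{O(m)}$ triangular matchings.

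By averaging, some induced subgraph with $\lfloor k/2\rfloor$ and
$\lceil k/2\rceil$ vertices on its two sides also has density at least $3/4$.
The matchings remain triangular in it. Its non-edges are covered by at most $k$
empty rectangles, one for each vertex of the first side. Since
$t+k+2\le k^{1+O(1/\log\log k)}$, Lemma~\ref{lem:graph} completes the proof.
\end{proof}

\subsection{A Deterministic Additive Upper Bound}\label{sec:det}

We now prove Theorem~\ref{thm:small}(a). Let $\mathcal B$ be the family of
intersections of $k-1$ sets of the form $\{x\in X:\sigma(x)\le\tau\}$. Then
$|\mathcal B|\le(2d(n+1))^{k-1}$. Every class belongs to $\mathcal B$, because
one halfspace separates it from each other class.

For each label $y$ we keep a family $\mathcal V_y$, initially $\mathcal B$. Let
$H_y$ be the set of points lying in more than half of its members. A query $x$
is a \emph{mistake for $y$} if it lies in exactly one of $H_y$ and $X_y$. After
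such a query, and at no other time, we delete from $\mathcal V_y$ the sets that
disagree with $X_y$ on $x$. This removes at least half of $\mathcal V_y$ and
never removes $X_y$. So each label has at most
\[M=(k-1)\log(2d(n+1))\]
mistakes, and $H_y$ changes only at mistakes for $y$.

Fix an order on the directions. A triple $(y,y',\sigma)$ with $y\ne y'$ is
\emph{open} if $\sigma\in A(y,y')$ and some $x\in H_y$ has
$\sigma(x)>u_y(\sigma)$. Its \emph{rank} is the position of $\sigma$ in the
current set $A(y,y')$. The algorithm repeats the first applicable step below.
\begin{enumerate}
\item If some point lies in no set $H_y$, query it.
\item If some triple is open, choose an open triple $(y,y',\sigma)$ of least
rank, and query a point of $H_y$ that maximizes $\sigma$.
\item Halt, and give each point $x$ a label $y$ with $x\in H_y$.
\end{enumerate}

\paragraph{Correctness.}
Suppose that, on halting, some $x\in H_y$ has label $y'\ne y$. No triple is
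open, so $\sigma(x)\le u_y(\sigma)$ for all $\sigma\in A(y,y')$. Querying $x$
would then empty $A(y,y')$, contrary to Observation~\ref{obs}.

\paragraph{Query complexity.}
Call a query in Step 2 a \emph{confirmation for $y$} if it was made for a triple
$(y,y',\sigma)$ and its answer is $y$. Every other query is a mistake for some
label, so there are at most $kM$ other queries.

Fix $y$, and cut the run into \emph{epochs}, each ending just after a mistake
for $y$, except possibly the last. The set $H_y$ is the same at all queries of
an epoch. After a confirmation in direction $\sigma$, we have
$u_y(\sigma)\ge\max_{H_y}\sigma$. So each direction is confirmed for $y$ at most
once per epoch. In particular, the last epoch has at most $2d$ confirmations for
$y$.

\begin{claim}
Consider an epoch that ends with a mistake for $y$, and suppose that
$\sum_{y'\ne y}|A(y,y')|$ decreases by $\delta$ during it. Then the epoch has at
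most $k\delta+k-1$ confirmations for $y$.
\end{claim}

\begin{proof}
Suppose there is at least one, and let $t$ be the largest rank at which one was
made. The rank of a surviving direction never increases. So a direction
confirmed through $(y,y',\sigma)$ ends the epoch either outside $A(y,y')$ or
among its first $t$ elements. The number of confirmations is therefore at most
$(k-1)t+\delta$, and it suffices to prove that $t-1\le\delta$.

Let $x$ be the mistake that ends the epoch, and consider the moment just before
a confirmation of rank $t$. If $x\in H_y\setminus X_y$, put $z=y$. Otherwise
$x\in X_y\setminus H_y$. Since Step 1 did not apply at that moment, $x$ was then
in $H_z$ for some $z\ne y$. In both cases $x\in H_z$ at that moment,
$z\ne f(x)$, and $y\in\{z,f(x)\}$.

No triple of rank less than $t$ was open. Thus $\sigma(x)\le u_z(\sigma)$ for
every $\sigma\in A(z,f(x))$ of rank less than $t$. By Observation~\ref{obs}, all
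of these directions have left $A(z,f(x))$ once $x$ is queried. This set never
becomes empty, so there were exactly $t-1$ of them. As
$|A(z,f(x))|=|A(f(x),z)|$, we get $\delta\ge t-1$.
\end{proof}

The values $\delta$ sum to at most $2d(k-1)$ over all epochs. Hence $y$ has at
most $2dk(k-1)+(k-1)M+2d$ confirmations. Summing over labels and adding the
mistakes gives $O(k^3d+k^2M)=O(k^3(d+\log n))$ queries. \qed

\subsection{A Randomized Additive Upper Bound}\label{sec:rand}

We first describe a subroutine that will also be used for decision trees. A
\emph{face} is a pair $(\sigma,S)$ of a direction and a set $S\subseteq[k]$.
Given nonnegative weights $w$ on the faces, say that $x$ \emph{fits} the label
$y$ if
\begin{equation}\label{eq:fit}
\sum_{(\sigma,S)\,:\ y\in S,\ \sigma(x)>u_S(\sigma)}w(\sigma,S)<\frac12 .
\end{equation}
The learner can evaluate this condition. While $w$ is fixed, further queries
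cannot destroy it. The procedure $\mathsf{Sample}(U,w)$ queries independent
uniform points of $U$ until at least half of the points of $U$ fit some label.

\begin{lemma}[Sampling]\label{lem:sample}
Let $W\ge1$ be an integer. The following hold whatever was queried earlier.
\begin{enumerate}
\item[(i)] If the total weight is at most $W$, then $\mathsf{Sample}$ makes at
most $32W$ expected queries.
\item[(ii)] Suppose that only faces of the form $(\sigma,\{y\})$ have positive
weight, and that their total is at most $W$ for each $y$. Then $\mathsf{Sample}$
makes $O(W)\cdot\E[g]$ expected queries, where $g$ is the number of distinct
labels it sees.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $x$ \emph{exposed} if it does not fit its true label. For (i), we prove the
stronger statement that the expected number of draws until at most a quarter of
$U$ is exposed is at most $32W$.

Draw $x_1,\dots,x_{q+1}$ and query the first $q$. A face $(\sigma,S)$
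contributes to \eqref{eq:fit} for $x=x_{q+1}$ and $y=f(x_{q+1})$ only if
$x_{q+1}$ is the unique maximizer of $\sigma$ among the draws with labels in
$S$. By symmetry, this has probability at most $1/(q+1)$. So the sum has mean at
most $W/(q+1)$, and the expected exposed fraction of $U$ after $q$ queries is at
most $2W/(q+1)$. For $q=16W$, Markov's inequality shows that this fraction is at
most $1/4$ with probability at least $1/2$. This holds for each successive batch
of $16W$ draws, so at most two batches are needed in expectation.

For (ii), call $y$ \emph{unsettled} while more than a quarter of $U\cap X_y$ is
exposed. As long as the procedure runs, more than half of $U$ is exposed, so the
unsettled labels hold more than a quarter of $U$. Thus the expected number of
queries is at most four times the expected number of draws whose label is
unsettled when drawn. Condition on the history up to the first draw with label
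$y$. Later draws with label $y$ are independent and uniform in $U\cap X_y$, and
only the faces $(\sigma,\{y\})$ matter for these points. By the statement proved
above, applied to $U\cap X_y$, at most $32W$ of them in expectation occur while
$y$ is unsettled. The total is at most
$4(32W+1)\sum_y\Pr[y\text{ is seen}]$.
\end{proof}

\noindent For $T\subseteq X$ and an integer $\lambda\ge1$, the subroutine
$\mathsf{Pass}(T,w,\lambda)$ is as follows.
\begin{enumerate}
\item \textbf{Shrink.} Set $U\gets T$. Repeat $\lambda$ times, or until $U$ is
empty: run $\mathsf{Sample}(U,w)$, and remove from $U$ all points that fit some
label.
\item \textbf{Guess.} Place each point of $T\setminus U$ in a set $G_y$, where
$y$ is one label that it fits.
\item \textbf{Check.} For each nonempty $G_y$ and each direction $\sigma$, query
a maximizer of $\sigma$ in $G_y$. If all $2d$ answers are $y$, give the label $y$
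to all of $G_y$. Otherwise say that $y$ \emph{fails}.
\item Return $U$, and the union $F$ of the sets $G_y$ whose labels failed.
\end{enumerate}
We always have $|U|\le2^{-\lambda}|T|$. The labels given in Step 3 are correct,
since $G_y$ lies in the bounding box of its $2d$ extreme points, and hence in
$B_y$.

\begin{proof}[Proof of Theorem~\ref{thm:small}(b)]
Set $P=2k^2\log(2d)$ and $\lambda=2\lceil\max\{d/k,\ \log(P+1)\}\rceil$. Then
$d\le k\lambda=O(d+k\log k)$, since $k\log\log(2d)=O(d+k\log k)$. At the start
of every pass, compute from the current sets $A$ the weights
\[w(\sigma,\{y\})=\sum_{y'\ne y}\frac{\mathbf 1[\sigma\in A(y,y')]}{|A(y,y')|},\]
and give all other faces weight zero. Each label has total weight $k-1$.

The algorithm starts with the pool $Z=X$ and runs \emph{rounds} until $Z$ is
empty. In a round, it calls $\mathsf{Pass}$ on $Z$, then on the returned set $F$,
and so on, until $F$ is empty. The next pool is the union of the sets $U$
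returned during the round.

\paragraph{Charges.}
Number all passes consecutively. Say that pass $p$ \emph{charges} the pair
$(y,y')$, where $y'\ne y$, if it places in $G_y$ a point $x$ of label $y'$ that
is queried in pass $p$ or $p+1$. Let $c_p$ be the number of pairs it charges.

Such a point $x$ fits $y$. So $\sigma(x)\le u_y(\sigma)$ for more than half of
the directions that were in $A(y,y')$ at the start of pass $p$. By
Observation~\ref{obs}, $|A(y,y')|$ has halved by the end of pass $p+1$. A given
pair is therefore charged by at most $\log(2d)$ odd passes and at most
$\log(2d)$ even passes. This gives
\[\sum_pc_p\le P .\]

\paragraph{The number of rounds.}
Every label that fails in pass $p$ is the first entry of a pair charged by $p$.
So at most $c_p$ labels fail in pass $p$, and a round has at most $P+1$ passes.
A round therefore multiplies the size of the pool by at most
$(P+1)2^{-\lambda}\le2^{-\lambda/2}$. Hence there are
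$R\le1+2(\log n)/\lambda$ rounds.

\paragraph{The cost of the passes.}
Let $g_p$ be the number of distinct answers seen in pass $p$. For the first pass
of a round we use $g_p\le k$. In any other pass, a queried point with label $y'$
belongs to the set $G_y$ of a label that failed in pass $p-1$. Either $y'=y$, or
pass $p-1$ charges $(y,y')$. So $g_p\le2c_{p-1}$ for these passes, and
\[\sum_pg_p\le kR+2P .\]
By Lemma~\ref{lem:sample}(ii), Step 1 of pass $p$ costs
$O(k\lambda)\cdot\E[g_p]$ expected queries, conditional on the earlier passes.
If $G_y$ is nonempty, then $y$ either fails or is seen as an answer, so Step 3
costs at most $2d(g_p+c_p)$. The expected total is
\[O(k\lambda)\cdot\Big(k+\frac{k\log n}{\lambda}+P\Big)
=O\big(k^2\log n+k^2(d+k\log k)\log d\big).\qedhere\]
\end{proof}

\section{Decision Trees}

A decision tree induces a disjoint box partition, so the deterministic part of
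Theorem~\ref{thm:tree} is a case of Theorem~\ref{thm:small}(a). We derive the
randomized part, and the upper bound in Theorem~\ref{thm:all}, from one general
learner.

\subsection{Template Learner}

\begin{definition}[Cuts and templates]
A \emph{cut} is a triple $(\sigma,S,S')$ of a direction and two disjoint sets of
labels. We identify it with $(-\sigma,S',S)$, and its two \emph{faces} are
$(\sigma,S)$ and $(-\sigma,S')$. It is \emph{valid} on $Y\subseteq X$ if
$\sigma(x)<\sigma(x')$ for all $x,x'\in Y$ with $f(x)\in S$ and $f(x')\in S'$. A
\emph{template} is a set of cuts such that any two distinct labels lie on
opposite sides of one of them. It is valid on $Y$ if all of its cuts are.
\end{definition}

A template records no thresholds, so the number of templates does not depend on
$n$.

\begin{theorem}\label{thm:template}
Let $f$ be a box partition. Suppose that the learner is given $N\ge2$ templates,
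each with at most $r$ cuts, one of which is valid on $X$. Then $f$ can be learned
with
\[O\big(r\log n+(kd+r)\log N\big)\ \text{ expected queries.}\]
\end{theorem}

\begin{proof}
Call a template \emph{alive} if it is valid on the queried points. Some template
stays alive throughout. Set $\lambda=\lceil kd/r\rceil$ and $Z\gets X$. While
$Z$ is nonempty, do the following.
\begin{enumerate}
\item Let $w(\sigma,S)$ be the fraction of alive templates that contain a cut
with face $(\sigma,S)$.
\item Run $\mathsf{Pass}(Z,w,\lambda)$, and set $Z\gets U\cup F$.
\end{enumerate}
The total weight is at most $2r$. By Lemma~\ref{lem:sample}(i), each pass costs
at most $64r\lambda+2kd\le66r\lambda$ expected queries, conditional on the
earlier passes.

The pool never grows, and a pass in which no label fails shrinks it by a factor
of at least $2^\lambda$. So there are at most $1+(\log n)/\lambda$ such passes.

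Now suppose that $y$ fails. Then the pass has queried a point $x$ that fits $y$
but has label $y'\ne y$. Consider the templates that were alive at the start of
the pass. By \eqref{eq:fit}, more than half of them satisfy
$\sigma(x)\le u_S(\sigma)$ for all of their faces $(\sigma,S)$ with $y\in S$.
Each of these templates has a cut $(\sigma,S,S')$ with $y\in S$ and $y'\in S'$.
Some queried point $z$ with $f(z)\in S$ has $\sigma(z)\ge\sigma(x)$, so this cut
is invalid on $\{x,z\}$. Thus more than half of the alive templates die, and
there are at most $\log N$ passes with a failure.

The expected total is at most
$66r\lambda\,(1+(\log n)/\lambda+\log N)$, and $r\lambda\le kd+r$.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Consider a binary tree with $k$ leaves, a bijection from its leaves to $[k]$,
and a coordinate for each internal node. This defines a template with $r=k-1$
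cuts. A node with coordinate $i$ contributes the cut $(x\mapsto x_i,S,S')$,
where $S$ and $S'$ are the labels in its left and right subtrees. Two labels are
split at their lowest common ancestor. There are $N\le4^k\,k!\,d^k$ such
templates, and the template of the true tree is valid on $X$. Since
$\log N=O(k\log(kd))$, Theorem~\ref{thm:template} gives
$O(k\log n+k^2d\log(kd))$ expected queries.

When $\log n\ge kd\log(kd)$, this is $O(k\log n)$. It then matches the lower
bound $\Omega(k(d+\log(n/k)))$ of \cite[Theorem 1.3]{BMSS26}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The lower bound on $Q$ is Lemma~\ref{lem:lb}. For the upper bound, take $\rho$
hyperplanes that separate the true boxes, and assign each pair of labels to one
hyperplane that separates it. For each hyperplane, let $S$ consist of the lower
labels of its assigned pairs, and $S'$ of the upper labels. This gives a valid
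template with at most $\rho$ cuts. It is determined by a coordinate for each
hyperplane, and by a hyperplane and an orientation for each pair. So it lies in
a known list of $N\le d^\rho(2\rho)^{\binom k2}$ templates. By \eqref{eq:easy},
$\log N=O(k^2\log(kd))$ and $\rho\le kd$. Theorem~\ref{thm:template} now gives
$O(\rho\log n+k^3d\log(kd))$. If $\log n\ge k^2d\log(kd)$, then the first term
dominates because $\rho\ge k-1$, and it matches the lower bound because
$n\ge\rho^2$.

It remains to estimate $\rho$. The bound $\rho\le k\min\{k,d\}$ follows from
\eqref{eq:easy}. For the lower bound, put
\[d'=\min\left\{d,\ \left\lfloor k\cdot2^{-C\sqrt{\log k\log\log k}}\right\rfloor\right\}.\]
Then $\rho(k,d)\ge\rho(k,d')=\Omega(kd')$, by Proposition~\ref{prop:sparse} if
$d'\ge4$ and by \eqref{eq:easy} otherwise. The statement for $d=O(k)$ is
Proposition~\ref{prop:window} below.
\end{proof}

\section*{AI Disclosure}

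This paper, including its proofs, was written by an AI system. It has not been
checked by a human referee.

\appendix

\section{The Separation Number near \texorpdfstring{$k=d$}{k=d}}
\label{sec:window}

We use the regularity lemma in the following standard form. It is obtained from
a regular partition by discarding the edges inside parts, in irregular pairs,
and in sparse pairs.

\begin{theorem}[\cite{Sze78}]\label{thm:reg}
For every $\eps>0$ there is a $K$ with the following property. Given a graph $G$
on $k\ge K$ vertices, one can partition the vertices into at most $K$ parts and
discard at most $\eps k^2$ edges so that every remaining edge joins two
different parts $P,P'$ satisfying this condition: any $R\subseteq P$ and
$R'\subseteq P'$ with $|R|\ge\eps|P|$ and $|R'|\ge\eps|P'|$ are joined by an
edge of $G$.
\end{theorem}

\begin{proposition}\label{prop:window}
For every $\eps\in(0,1)$, all sufficiently large $k$, and all $d$, we have
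$\rho(k,d)\le3\eps k(k+d)$.
\end{proposition}

\begin{proof}
Take boxes that need $\rho$ hyperplanes, and a separating family of size $\rho$.
As in Lemma~\ref{lem:lb}, choose a private pair for each hyperplane. These pairs
are distinct, so they form a graph $G$ on $[k]$ with $\rho$ edges.

Fix a coordinate, and list its hyperplanes as $H_1,\dots,H_s$ from bottom to
top. Let $y_a$ and $y'_a$ be the lower and upper labels of the private pair of
$H_a$. If $a<b$, then both $H_a$ and $H_b$ separate the boxes of $y_a$ and
$y'_b$. Hence
\begin{equation}\label{eq:nonedge}
\{y_a,y'_b\}\text{ is not an edge of }G\text{ whenever }a<b .
\end{equation}
In particular, the labels $y_a$ are distinct, and so are the labels $y'_b$.

Apply Theorem~\ref{thm:reg} to $G$. Then, for every coordinate and every part
$P$, discard two more groups of edges:
\begin{itemize}
\item the first $\lceil\eps|P|\rceil$ edges $\{y_a,y'_a\}$ with $y_a\in P$;
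\item the last $\lceil\eps|P|\rceil$ edges $\{y_b,y'_b\}$ with $y'_b\in P$.
\end{itemize}
If a group has fewer edges, discard all of them. In total we have discarded at
most $\eps k^2+2d(\eps k+K)$ edges.

Suppose that an edge $\{y_c,y'_c\}$ of some coordinate remains, with $y_c\in P$
and $y'_c\in P'$. Then $R=\{y_a\in P:a<c\}$ and $R'=\{y'_b\in P':b>c\}$ have
sizes at least $\eps|P|$ and $\eps|P'|$. By Theorem~\ref{thm:reg} they are
joined by an edge, which contradicts \eqref{eq:nonedge}. So every edge was
discarded, and $\rho\le\eps k^2+2d(\eps k+K)$. This is at most $3\eps k(k+d)$
once $k\ge2K/\eps$.
\end{proof}

\end{document}
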